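# Computational Barriers in Sparse Mixture Models: A Short Proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fan, Liu, Wang and Yang (2018) showed that polynomially many statistical queries cannot detect an $s$-sparse two-component Gaussian mixture whose signal strength is $o(\sqrt{s^2/n})$. We give a short, self-contained proof of this theorem, with no loss in the rate and for every covariance matrix that it allows. We bound the correlation between two alternatives by a small multiple of the exponential of their overlap. The Cauchy–Schwarz and Jensen inequalities then reduce the theorem to $(1+1/s)^s\le e$. No counting of overlaps, packing or statistical dimension is needed. The same argument gives the lower bounds for mixture of sparse regressions and phase retrieval. For unknown covariance, it improves the lower bound of Fan et al. from $(s^3/n)^{1/4}$ to $(s^4/n)^{1/4}$.

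## 1 Introduction

In many high dimensional problems, a signal becomes statistically detectable long before any known efficient algorithm can detect it. A basic example is a mixture of two Gaussians in $\mathbb R^d$ whose means differ in $s$ coordinates. With $n$ observations and known covariance, exhaustive search succeeds at signal strength $\sqrt{s\log d/n}$ when $s\log d=o(n)$, whereas coordinatewise tests need $\sqrt{s^2\log d/n}$ (Verzelen and Arias-Castro, 2017). Fan et al. (2018) proved that such a gap is unavoidable in a version of the statistical query model of Kearns (1998): below $\sqrt{s^2/n}$, every test with polynomially many queries is asymptotically powerless.

Like most statistical query lower bounds, theirs follows Feldman et al. (2017). If one query detects a set of alternatives, then the likelihood ratios in that set are correlated on average. The work lies in showing that such a set is tiny. Fan et al. sort the signed sparse vectors into shells by overlap and bound the ratios of consecutive shell sizes. They then identify an extremal set, compare it with a geometric series through a rearrangement inequality, and solve for the index of its last shell.

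We show that all of this can be replaced by one application of Jensen's inequality. Let $K(u,v)$ be the null covariance of the likelihood ratios indexed by sparse $0/1$ vectors $u$ and $v$. The proof rests on two observations.

(i) For *every* pair, including $u=v$, we have $|K(u,v)|\le\varepsilon e^{\langle u,v\rangle}$ with $\varepsilon=o(1/n)$. The signal strength appears only in the prefactor.

(ii) If each support takes one coordinate from each of $s$ blocks, then $e^{\langle u,v\rangle}$ is a product of independent factors, and its moment of order $\log(d/s^2)$ is at most $e$.

It follows that a query detects at most a fraction $e(5n\varepsilon)^{\log(d/s^2)}$ of the alternatives, which is smaller than any inverse power of $d$.

Two other routes to lower bounds for sparse problems are known. The first constructs a packing of nearly orthogonal sparse vectors and invokes the pairwise correlation bound of Feldman et al. It is used by Diakonikolas et al. (2017, 2022) for robust mean estimation and by Chen et al. (2026) for single-index models. These results lose a small power of $s$ or logarithmic factors. This route also pays for the diagonal term $K(v,v)$, which here is exponential in the signal strength, and the theorem allows that strength to grow polynomially.

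The second route is the closest to ours. Brennan et al. (2021) bound the statistical dimension by a high moment of $K$, and our use of Jensen's inequality is a form of that idea. They control the moment by separating the low-degree and high-degree parts of the likelihood ratio, and obtain the threshold for sparse PCA up to logarithmic factors. Chen et al. (2025) treat mixed sparse regression through a Franz–Parisi criterion, which separates typical from atypical overlaps, at the cost of a factor $n^{o(1)}$. Observations (i) and (ii) make both kinds of separation unnecessary and lose only a constant.

Our remaining ingredients are standard. The adversarial oracle, the Cauchy–Schwarz step and the comparison of the tolerance with the null variance are due to Feldman et al. (2017). Apart from the choice of supports, the hard instances are those of Verzelen and Arias-Castro (2017) and Fan et al. (2018). Supports with one coordinate per block appear, for example, in Brennan and Bresler (2019). Exponential moments of the overlap are classical in minimax testing (Baraud, 2002).

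The paper makes two contributions.

(i) We prove the main theorem of Fan et al. from the definitions, using one lemma and no outside result (§5.1). The proof covers general known covariance, whereas the original is written for the identity matrix.

(ii) We derive their other two computational lower bounds for detection from the same lemma. For unknown covariance, we remove the factor $s^{1/4}$ that they leave between the lower and upper bounds.

## 2 Background

We recall the setting of Fan et al. (2018). All limits are taken as $n\to\infty$.

### 2.1 Computational Model

**Definition 2.1** (Statistical query model). An algorithm $\mathscr A$ adaptively sends at most $T$ queries to an oracle. The queries belong to a class $\mathcal Q$ of functions with values in $[-M,M]$. Let $\eta(\mathcal Q)\ge0$ be the capacity of the class, for instance $\log|\mathcal Q|$, let $\xi\in[0,1)$ be a tail probability, and put $\kappa=\eta(\mathcal Q)+\log(1/\xi)$. The oracle is *valid* if, when the data have law $\mathbb P$, with probability at least $1-2\xi$ its answer to every $q\in\mathcal Q$ is within

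$$
\tau_q(\mathbb P)=\max\Biggl\{\frac{\kappa M}{n},\ \sqrt{\frac{2\kappa\,[M^2-(\mathbb E_{\mathbb P}q)^2]}{n}}\Biggr\}\tag{2.1}
$$

of $\mathbb E_{\mathbb P}q$.

If $\xi\ge1/2$ or $\kappa=\infty$, the oracle that always answers zero is valid and our lower bounds are trivial. We therefore assume $\log2\le\kappa<\infty$.

Let $\overline{\mathbb P}_\theta$ be the law of the answers of an oracle $r$ under the parameter $\theta$. The risk of testing $\theta\in\mathcal G_0$ against $\theta\in\mathcal G_1$ is

$$
\overline R_n^*(\mathcal G_0,\mathcal G_1;\mathscr A,r)=\inf_\phi\Bigl[\sup_{\theta\in\mathcal G_0}\overline{\mathbb P}_\theta(\phi=1)+\sup_{\theta\in\mathcal G_1}\overline{\mathbb P}_\theta(\phi=0)\Bigr],
$$

where $\phi$ ranges over tests based on the answers. A constant test shows that the risk is at most one. Throughout, we assume that for some constants $\delta,c>0$,

$$
d\to\infty,\qquad s^2=O(d^{1-\delta}),\qquad T=O(d^c).\tag{2.2}
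$$

These conditions are implied by those of Fan et al., who also require $n=o(d)$.

### 2.2 Sparse Gaussian Mixture Model

Fix $\nu\in(0,1)$. Under $\theta=(\mu_1,\mu_2,\Sigma)$, an observation has law $\nu N(\mu_1,\Sigma)+(1-\nu)N(\mu_2,\Sigma)$. Write $\Delta\mu=\mu_2-\mu_1$. When $\Sigma$ is known, its eigenvalues are assumed to lie between positive constants $\lambda_*$ and $\lambda^*$. For $\gamma_n>0$, the hypotheses are

$$
\mathcal G_0(\Sigma)=\{\theta:\Delta\mu=0\},\qquad
\mathcal G_1(\Sigma,s,\gamma_n)=\{\theta:\|\Delta\mu\|_0=s,\ \Delta\mu^\top\Sigma^{-1}\Delta\mu\ge\gamma_n\}.
$$

When $\Sigma$ is unknown, it ranges over the positive definite matrices, $\nu=1/2$, and

$$
\mathcal G_0=\{\theta:\Delta\mu=0\},\qquad
\mathcal G_1=\Bigl\{\theta:\|\Delta\mu\|_0=s,\ \frac{\|\Delta\mu\|_2^4}{\Delta\mu^\top\Sigma\,\Delta\mu}\ge\gamma_n\Bigr\}.\tag{2.3}
$$

### 2.3 Sparse Mixture of Regression Model

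An observation is a pair $(X,Y)$ with $Y=S\,\boldsymbol\beta^\top X+\sigma Z$. Here $X\sim N(0,I)$, $Z\sim N(0,1)$ and the uniform sign $S$ are independent, and $\sigma>0$ is unknown. The hypotheses are

$$
\mathcal G_0=\{(\boldsymbol\beta,\sigma^2):\boldsymbol\beta=0\},\qquad
\mathcal G_1=\{(\boldsymbol\beta,\sigma^2):\|\boldsymbol\beta\|_0=s,\ \|\boldsymbol\beta\|_2^2/\sigma^2\ge\gamma_n\}.\tag{2.4}
$$

## 3 Main Results for Gaussian Mixture Model

### 3.1 Lower Bound

We begin with the main theorem of Fan et al. (2018, §3.1).

**Theorem 3.1.** Assume (2.2), $\lambda_*I\preceq\Sigma\preceq\lambda^*I$ and $\gamma_n=o(\sqrt{s^2/n})$. For every algorithm $\mathscr A$ making at most $T$ queries, there is a valid oracle $r$ such that

$$
\lim_{n\to\infty}\overline R_n^*\bigl[\mathcal G_0(\Sigma),\mathcal G_1(\Sigma,s,\gamma_n);\mathscr A,r\bigr]=1.
$$

*Proof.* The complete argument is in §5.1. ∎

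### 3.2 Extension to Unknown Covariance

For problem (2.3), Fan et al. (2018, §3.3) obtain the same conclusion when $\gamma_n=o[(s^3/n)^{1/4}]$. Our argument covers a larger range.

**Theorem 3.2.** Consider (2.3), and assume (2.2) and $\gamma_n=o[(s^4/n)^{1/4}]$. For every algorithm $\mathscr A$ making at most $T$ queries, there is a valid oracle $r$ with $\overline R_n^*(\mathcal G_0,\mathcal G_1;\mathscr A,r)\to1$.

*Proof.* Deferred to §5.2. ∎

Up to a factor $(\log d)^{1/4}$, this is the rate of the coordinatewise test of Verzelen and Arias-Castro (2017). Diakonikolas et al. (2022) found a similar $s^4$ barrier for robust sparse mean estimation with unknown covariance.

## 4 Main Results for Mixture of Regressions

The next statement is the lower bound of Fan et al. (2018, §4.1).

**Theorem 4.1.** Consider (2.4), and assume (2.2) and $\gamma_n=o(\sqrt{s^2/n})$. For every algorithm $\mathscr A$ making at most $T$ queries, there is a valid oracle $r$ with $\overline R_n^*(\mathcal G_0,\mathcal G_1;\mathscr A,r)\to1$.

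*Proof.* Deferred to §5.2. ∎

As they observe, $(X,|Y|)$ follows the phase retrieval model with response $|\boldsymbol\beta^\top X+\sigma Z|$. A query about $(X,|Y|)$ is also a query about $(X,Y)$, so the theorem applies to that model too.

## 5 Proofs of the Main Results

### 5.1 Proof of Theorem 3.1

Fix $s$ disjoint blocks of $m=\lfloor d/s\rfloor$ coordinates. Let $V\subseteq\{0,1\}^d$ consist of the vectors with exactly one $1$ in each block and zeros elsewhere. We write $\operatorname{Avg}$ for a uniform average.

Consider laws $\mathbb P_0$ and $(\mathbb P_v)_{v\in V}$ with likelihood ratios $L_v=\mathrm d\mathbb P_v/\mathrm d\mathbb P_0\in L^2(\mathbb P_0)$. Define

$$
K(u,v)=\mathbb E_0[(L_u-1)(L_v-1)],\qquad
B(q)=\{v\in V:|\mathbb E_vq-\mathbb E_0q|>\tau_q(\mathbb P_v)\}.
$$

Thus $B(q)$ is the set of alternatives under which $\mathbb E_0q$ is not an admissible answer to $q$.

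**Lemma 5.1.** Suppose that $p=\log(d/s^2)\ge1$ and that $|K(u,v)|\le\varepsilon e^{\langle u,v\rangle}$ for all $u,v\in V$. Then every measurable $q$ with values in $[-M,M]$ satisfies

$$
\frac{|B(q)|}{|V|}\le e\Bigl(\frac{3n\varepsilon}{\kappa}\Bigr)^p.\tag{5.1}
$$

*Proof.* Rescale so that $M=1$, and assume that $B=B(q)$ is nonempty. Put $D_v=\mathbb E_vq-\mathbb E_0q$. For $v\in B$, the quantity $|D_v|$ exceeds both terms in (2.1), so

$$
\operatorname{Var}_0q\le1-(\mathbb E_0q)^2\le\bigl[1-(\mathbb E_vq)^2\bigr]+2|D_v|
\le\frac{nD_v^2}{2\kappa}+\frac{2nD_v^2}{\kappa}\le\frac{3n}{\kappa}D_v^2.
$$

Since $D_v=\mathbb E_0[(q-\mathbb E_0q)(L_v-1)]$, the Cauchy–Schwarz inequality gives

$$
\frac{\kappa}{3n}\operatorname{Var}_0q\le\Bigl(\operatorname*{Avg}_{v\in B}|D_v|\Bigr)^2
\le\operatorname{Var}_0q\cdot\mathbb E_0\Bigl[\Bigl(\operatorname*{Avg}_{v\in B}\operatorname{sign}(D_v)(L_v-1)\Bigr)^2\Bigr].
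$$

The middle term is positive, so we may divide by $\operatorname{Var}_0q$. Expanding the square and applying Jensen's inequality, we get

$$
\frac{\kappa}{3n\varepsilon}\le\operatorname*{Avg}_{u,v\in B}e^{\langle u,v\rangle}
\le\Bigl(\operatorname*{Avg}_{u,v\in B}e^{p\langle u,v\rangle}\Bigr)^{1/p}
\le\Bigl(\frac{|V|}{|B|}\operatorname*{Avg}_{u\in B}\ \operatorname*{Avg}_{v\in V}e^{p\langle u,v\rangle}\Bigr)^{1/p}.\tag{5.2}
$$

A uniform $v\in V$ agrees with a given $u$ in each block independently with probability $1/m$. Also $e^p-1\le(d/s-1)/s\le m/s$. Hence

$$
\operatorname*{Avg}_{v\in V}e^{p\langle u,v\rangle}=\Bigl(1+\frac{e^p-1}{m}\Bigr)^s\le\Bigl(1+\frac1s\Bigr)^s\le e.
$$

Substituting this in (5.2) gives (5.1). ∎

*Proof of Theorem 3.1.* Define $\beta>0$ by $\beta^2=\lambda^*\gamma_n/(\lambda_*s)$ and put $\varepsilon=\beta^4$, so that $n\varepsilon\to0$. For large $n$ we have $\beta\le1$ and, by (2.2), $p\ge(\delta/2)\log d\ge1$.

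**Step 1: the alternatives.** Let $A$ equal $-(1-\nu)$ with probability $\nu$, and $\nu$ otherwise. Then $\mathbb EA=0$ and $|A|\le1$. Let $\mathbb P_0=N(0,I)$, and let $\mathbb P_v$ be the mixture over $A$ of $N(\beta Av,I)$. The likelihood ratios of $N(a,I)$ and $N(b,I)$ have inner product $e^{\langle a,b\rangle}$ in $L^2(\mathbb P_0)$. So, with $A'$ an independent copy of $A$,

$$
K(u,v)=\mathbb E\,e^{\beta^2AA'\langle u,v\rangle}-1
=\sum_{k\ge2}(\mathbb EA^k)^2\,\frac{\beta^{2k}\langle u,v\rangle^k}{k!}
\in\bigl[0,\ \beta^4e^{\langle u,v\rangle}\bigr].\tag{5.3}
$$

By Lemma 5.1, the bound (5.1) holds.

**Step 2: general covariance.** Replace the observation $X$ by $\sqrt{\lambda_*}X+W$, where $W\sim N(0,\Sigma-\lambda_*I)$ is independent of $X$. Then $\mathbb P_0$ becomes $N(0,\Sigma)$. Each $\mathbb P_v$ becomes a mixture with common covariance $\Sigma$ and $\Delta\mu=\sqrt{\lambda_*}\beta v$. This mixture belongs to $\mathcal G_1(\Sigma,s,\gamma_n)$, because $\Delta\mu^\top\Sigma^{-1}\Delta\mu\ge\lambda_*\beta^2s/\lambda^*=\gamma_n$.

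A query $q$ has the same means under the new laws as $\tilde q(x)=\mathbb E\,q(\sqrt{\lambda_*}x+W)\in[-M,M]$ has under the old ones. The set $B(q)$ depends only on these means, so (5.1) also holds for the new laws. We use the new laws from now on.

**Step 3: the oracle.** When the data have law $\mathbb P$, let $r$ answer $\mathbb E_0q$ if this is within $\tau_q(\mathbb P)$ of $\mathbb E_{\mathbb P}q$, and answer $\mathbb E_{\mathbb P}q$ otherwise. This oracle is valid.

Let $q_1,\dots,q_T$ be the queries that $\mathscr A$ makes under $\mathbb P_0$, with its random seed fixed if it has one. If $v\notin\bigcup_tB(q_t)$, induction on $t$ shows that the queries and answers are the same under $\mathbb P_v$ as under $\mathbb P_0$. Averaging over $v$ and the seed, and using (5.1) with $3/\kappa\le5$, we find that every test $\phi$ satisfies

$$
\overline{\mathbb P}_0(\phi=1)+\operatorname*{Avg}_{v\in V}\overline{\mathbb P}_v(\phi=0)\ge1-eT(5n\varepsilon)^p.
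$$

Since $n\varepsilon\to0$ and $p\ge(\delta/2)\log d$, we have $(5n\varepsilon)^p=d^{-\omega(1)}$. As $T=O(d^c)$, the right-hand side tends to one. ∎

**Remark 5.2.** A rescaling gives a finer tradeoff, of the form that appears within the proof of Fan et al. We may assume $\kappa<2n$, since otherwise $B(q)$ is empty. Put $t=3\beta^2\sqrt{n/\kappa}\ge\beta^2$. The series in (5.3) is at most $(\beta^2/t)^2e^{t\langle u,v\rangle}$. If $t\le p$, using the exponent $p/t$ in (5.2) gives $|B(q)|/|V|\le e\,3^{-p/t}\le e^{1-p/t}$. The last bound is trivial if $t>p$. Thus

$$
\frac{|B(q)|}{|V|}\le e\Bigl(\frac{s^2}{d}\Bigr)^{\sqrt{\kappa/n}\,/\,(3\beta^2)},
$$

and Theorem 3.1 remains true for $\gamma_n=o(\sqrt{\kappa s^2/n})$.

### 5.2 Proofs of Theorems 3.2 and 4.1

Neither Lemma 5.1 nor Step 3 depends on the model. It therefore suffices to find a null law and alternatives with $|K(u,v)|\le\varepsilon e^{\langle u,v\rangle}$ and $n\varepsilon\to0$. The following lemma supplies the correlations.

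**Lemma 5.3.** Let $\alpha\in(0,1)$. For $u,v\in V$, put $\hat v=v/\sqrt s$ and $x=\alpha\langle u,v\rangle/s\in[0,\alpha]$.

(i) If $\mathbb P_0=N(0,I)$ and $\mathbb P_v$ is the equal mixture of $N(\pm\sqrt\alpha\,\hat v,\ I-\alpha\hat v\hat v^\top)$, then $0\le K(u,v)\le ex^4/(1-x^2)$.

(ii) If $\mathbb P_0$ and $\mathbb P_v$ are the laws in §2.3 with $(\boldsymbol\beta,\sigma^2)=(0,1)$ and $(\sqrt\alpha\,\hat v,1-\alpha)$ respectively, then $K(u,v)=x^2/(1-x^2)$.

*Proof.* The computation is in Appendix A. ∎

For $j\ge1$ we have $1-x^2\ge(1-\alpha)^j$ and $(\langle u,v\rangle/j)^j\le e^{\langle u,v\rangle}$. Hence

$$
\frac{x^j}{1-x^2}\le\Bigl[\frac{j\alpha}{(1-\alpha)s}\Bigr]^je^{\langle u,v\rangle}.\tag{5.4}
$$

*Proof of Theorem 3.2.* The alternatives in (i) have $\Delta\mu=2\sqrt\alpha\,\hat v$, so their signal strength in (2.3) is $4\alpha/(1-\alpha)$. Choose $\alpha$ to make this equal to $\gamma_n$. By (5.4) with $j=4$, we may take $\varepsilon=e(\gamma_n/s)^4=o(1/n)$. ∎

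*Proof of Theorem 4.1.* The alternatives in (ii) have signal strength $\alpha/(1-\alpha)$. Choose $\alpha$ to make this equal to $\gamma_n$. By (5.4) with $j=2$, we may take $\varepsilon=4(\gamma_n/s)^2=o(1/n)$. ∎

## 6 Conclusion

The three computational lower bounds for detection in Fan et al. (2018) follow from a single pointwise estimate, $|K(u,v)|\le\varepsilon e^{\langle u,v\rangle}$. The model enters only through $\varepsilon$, and polynomially many queries are powerless once $n\varepsilon\to0$. For known covariance and for mixture of regressions, $\varepsilon$ is of order $(\gamma_n/s)^2$. For unknown covariance, the second moments can be matched to those of the null, and $\varepsilon$ is of order $(\gamma_n/s)^4$.

## Appendix A. Proof of Lemma 5.3

This appendix is not needed for Theorem 3.1. We use Hermite expansions, as in Diakonikolas et al. (2017) and Damian et al. (2024). Let

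$$
h_k(z)=\frac{(-1)^k}{\sqrt{k!}}\,e^{z^2/2}\frac{\mathrm d^k}{\mathrm dz^k}e^{-z^2/2}.
$$

We need two classical facts (see, e.g., Janson, 1997). First, if $Z,Z'$ are jointly Gaussian standard variables with correlation $\rho$, then $\mathbb E[h_j(Z)h_k(Z')]=\rho^k\mathbf 1\{j=k\}$. Second, by Mehler's formula, for $|\rho|<1$ the density of $N(\rho w,1-\rho^2)$ with respect to $N(0,1)$ is $z\mapsto\sum_{k\ge0}\rho^kh_k(w)h_k(z)$.

(i) The two laws differ only in the direction $\hat v$. Averaging Mehler's formula over $\rho=\pm\sqrt\alpha$, with $w=1$, gives

$$
L_v(X)=\sum_{k\text{ even}}\alpha^{k/2}h_k(1)\,h_k(\hat v^\top X).
$$

Differentiating $e^{-z^2/2}=\mathbb Ee^{izZ}$ shows that, for even $k$,

$$
|h_k(1)|\le\frac{\sqrt e\;\mathbb EZ^k}{\sqrt{k!}}=\frac{\sqrt e\,(k-1)!!}{\sqrt{k!}}\le\sqrt e.
$$

In particular, the series converges in $L^2(\mathbb P_0)$. Since $h_2(1)=0$, the first fact yields

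$$
0\le K(u,v)=\sum_{k\ge4,\ k\text{ even}}h_k(1)^2x^k\le\frac{ex^4}{1-x^2}.
$$

(ii) Under $\mathbb P_0$, the response $Y$ is standard Gaussian and independent of $X$. Under $\mathbb P_v$, its law given $X$ is the equal mixture of $N(\pm\sqrt\alpha\,\hat v^\top X,1-\alpha)$. Hence, in $L^2(\mathbb P_0)$,

$$
L_v(X,Y)=\sum_{k\text{ even}}\alpha^{k/2}h_k(\hat v^\top X)\,h_k(Y).
$$

The first fact now gives $K(u,v)=\sum_{k\ge2,\ k\text{ even}}x^k=x^2/(1-x^2)$. ∎

## References

Baraud, Y. (2002). Non-asymptotic minimax rates of testing in signal detection. *Bernoulli* **8**.

Brennan, M. and Bresler, G. (2019). Average-case lower bounds for learning sparse mixtures, robust estimation and semirandom adversaries. arXiv:1908.06130.

Brennan, M., Bresler, G., Hopkins, S. B., Li, J. and Schramm, T. (2021). Statistical query algorithms and low-degree tests are almost equivalent. *COLT*. arXiv:2009.06107.

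Chen, S., Misiakiewicz, T., Zadik, I. and Zhang, P. (2025). An optimized Franz–Parisi criterion and its equivalence with SQ lower bounds. arXiv:2506.06259.

Chen, S., Wu, B., Lu, M., Yang, Z. and Wang, T. (2026). Can neural networks achieve optimal computational-statistical tradeoff? An analysis on single-index model. arXiv:2606.15219.

Damian, A., Pillaud-Vivien, L., Lee, J. D. and Bruna, J. (2024). Computational-statistical gaps in Gaussian single-index models. arXiv:2403.05529.

Diakonikolas, I., Kane, D. M., Karmalkar, S., Pensia, A. and Pittas, T. (2022). Robust sparse mean estimation via sum of squares. arXiv:2206.03441.

Diakonikolas, I., Kane, D. M. and Stewart, A. (2017). Statistical query lower bounds for robust estimation of high-dimensional Gaussians and Gaussian mixtures. *FOCS*. arXiv:1611.03473.

Fan, J., Liu, H., Wang, Z. and Yang, Z. (2018). Curse of heterogeneity: Computational barriers in sparse mixture models and phase retrieval. arXiv:1808.06996.

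Feldman, V., Grigorescu, E., Reyzin, L., Vempala, S. and Xiao, Y. (2017). Statistical algorithms and a lower bound for detecting planted cliques. *Journal of the ACM* **64**.

Janson, S. (1997). *Gaussian Hilbert Spaces*. Cambridge University Press.

Kearns, M. (1998). Efficient noise-tolerant learning from statistical queries. *Journal of the ACM* **45**.

Verzelen, N. and Arias-Castro, E. (2017). Detection and feature selection in sparse mixture models. *Annals of Statistics* **45**. arXiv:1405.1478.
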